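\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sil}{\mathsf{S}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sMexp}{\mathcal{M}_{\mathrm{exp}}}
\DeclareMathOperator{\lead}{lead}

\title{Generic Silhouettes: Identifiability of Low-Rank Measures\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Low-rank structure can allow a measure to be recovered from finitely many one-dimensional projections. Vandermeulen showed that $2k$ directions with slopes in geometric progression identify every sum of $k$ product measures on $\R^2$ with exponential tails. This work proves a finite-projection theorem on $\R^d$ for every $d$, with no independence or separation assumption on the factors. Almost every choice of $\min\{(2k-1)d+28k^2,\,15(kd)^{3/2}\}$ or more directions identifies all signed measures of rank at most $k$ under a Carleman condition. The coefficient $2k-1$ is sharp: almost every choice of $(2k-1)(d-1)$ directions fails, even for probability measures. The linear dependence on the rank found in the plane does not persist, since for $d\ge3$ every identifying collection has at least $ck^{10/9}$ directions. In the plane, the identifying collections are characterized completely. In particular, any $2k$ directions with distinct positive slopes suffice.
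\end{abstract}

\section{Introduction}

A distribution on $\R^d$ is determined by its one-dimensional projections, but no finite collection of projections determines all distributions. As in compressed sensing, a small number of measurements becomes sufficient only when the unknown object has structure. The structure considered here is low rank. A finite signed measure $\mu$ on $\R^d$ has \emph{rank at most $k$} if
\begin{equation}\label{eqn:model}
\mu=\sum_{i=1}^k\mu_{i,1}\times\cdots\times\mu_{i,d}
\end{equation}
for finite signed measures $\mu_{i,j}$ on $\R$. Convex combinations of product probability measures, called \emph{mixture-of-products models}, are the main example.

Vandermeulen \cite{vdm} calls the map from a measure to a fixed finite tuple of its projections a \emph{silhouette operator}. The main theorem of that work concerns $d=2$ and factors with exponential tails. It shows that $2k$ directions with slopes in geometric progression identify every measure of rank at most $k$. The same work shows that $2k-1$ directions never suffice. For $d\ge3$, it treats mixture-of-products models through their pairwise marginals, assuming linear independence in every coordinate together with further conditions. Some such assumptions are unavoidable on that route. For example, the uniform measures on the even and on the odd vertices of $\{0,1\}^3$ have the same pairwise marginals.

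The principal result of the present work, Theorem~\ref{thm:main}, removes the restriction to the plane without adding structural assumptions. It shows that
\[
N\ \ge\ \min\bigl\{(2k-1)d+28k^2,\ 15(kd)^{3/2}\bigr\}
\]
generic directions identify all measures of the form \eqref{eqn:model} simultaneously, under a tail condition weaker than exponential decay. Two lower bounds accompany it.
\begin{itemize}
\item Generic collections of $(2k-1)(d-1)$ directions fail (Theorem~\ref{thm:generic-lower}). The number of generic directions required is thus determined up to an additive $O(k^2)$, uniformly in $d$.
\item For $d\ge3$, every collection of fewer than $ck^{10/9}$ directions fails (Theorem~\ref{thm:superlinear}). A term superlinear in $k$ is therefore necessary, and no bound of the form $O(kd)$ holds.
\end{itemize}
For $d=2$, Theorem~\ref{thm:plane} gives a necessary and sufficient condition on the directions, which contains the main theorem of \cite{vdm} as a special case.

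The upper bounds come from the first order at which the moments of two measures differ. The differences at that order form a homogeneous polynomial which vanishes on the directions and is a limit of polynomials of rank at most $2k$. Its degree is not bounded in terms of $k$ and $d$, so the usual parameter count for low-rank tensors gives no bound. The central step, Theorem~\ref{thm:count}, is a count that does not depend on the degree.

\section{Main Theorems}\label{sec:main}

This section states the injectivity and stability results, after fixing terminology.

\subsection{Notation and Definitions}

Throughout, $d\ge2$, $k\ge1$, and $[n]\triangleq\{1,\ldots,n\}$. Measures are finite signed Borel measures with the total variation norm. The Laplace transform of $\mu$ is $\cL(\mu)(z)\triangleq\int e^{\langle z,x\rangle}d\mu(x)$, and $\sMexp$ is the class of measures for which this integral converges absolutely near $z=0$. Write $\pi_v(x)\triangleq\langle v,x\rangle$ and let $\#$ denote pushforward. For a tuple $V=(v_1,\ldots,v_N)$ in $\R^d$, with $N\ge1$, the silhouette operator is
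\[
\sil_V\mu\triangleq(\pi_{v_1}\#\mu,\ldots,\pi_{v_N}\#\mu).
\]
The tuple is \emph{generic} if its $Nd$ coordinates $v_{\ell,j}$ are algebraically independent over $\Q$. Lebesgue-almost every tuple is generic. By the Lindemann--Weierstrass theorem, so is any tuple whose coordinates are the numbers $e^{\sqrt p}$ for distinct primes $p$.

Two tail conditions on a pair $\mu,\mu'$ will be used.
\begin{itemize}
\item[(T1)] The moments $M_{2n}=\int\|x\|_2^{2n}\,d|\mu-\mu'|$ are finite and $\sum_{n\ge1}M_{2n}^{-1/(2n)}=\infty$.
\item[(T2)] Both measures are nonnegative, $\mu$ has moments of all orders, and no other nonnegative measure has the same moments as $\mu$.
\end{itemize}
Every pair in $\sMexp$ satisfies (T1). Condition (T2) places no restriction on the tails of $\mu'$. Finiteness of all moments alone would not be enough for identifiability \cite{vdm}. The tuple $V$ \emph{identifies rank $k$} if $\sil_V\mu=\sil_V\mu'$ implies $\mu=\mu'$ whenever $\mu,\mu'$ have rank at most $k$ and satisfy (T1) or (T2). Nothing is assumed about the individual factors $\mu_{i,j}$.

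A polynomial in $z_1,\ldots,z_d$ has \emph{rank at most $r$} if it is a sum of $r$ products $\prod_jf_j(z_j)$. Let $\sP_n$ be the space of real polynomials of degree at most $n$ in each variable. An element of $\sP_n$ has \emph{border rank at most $r$} if it is a limit in $\sP_n$ of polynomials of rank at most $r$. Deleting all powers above $z_j^n$ preserves products, so the choice of $n$ is immaterial and the factors may be taken of degree at most $n$. A \emph{form} is a homogeneous polynomial. The tuple $V$ is \emph{$r$-detecting} if no nonzero real form of border rank at most $r$ vanishes at all of $v_1,\ldots,v_N$.

\subsection{Injectivity of the Silhouette Operator}

The results of this subsection are proved in Section~\ref{sec:proofs-injectivity}.

\begin{theorem}\label{thm:main}
Let $V$ be a generic tuple of $N$ vectors in $\R^d$, where
\[
N\ge\min\bigl\{(2k-1)d+28k^2,\ 15(kd)^{3/2}\bigr\}.
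\]
Then $V$ is $2k$-detecting and identifies rank $k$.
\end{theorem}

In probabilistic terms, draw $v_1,\ldots,v_N$ once from a standard Gaussian distribution. With probability one, the following holds for all random vectors $X,X'$ whose laws are mixtures of $k$ product distributions, with the law of $X$ determined by its moments: if $\langle v_\ell,X\rangle$ and $\langle v_\ell,X'\rangle$ are equal in distribution for each $\ell$, then so are $X$ and $X'$.

In the plane an exact criterion is available. The \emph{slopes} of $V$ are the ratios $v_{\ell,1}/v_{\ell,2}$, taken over those $v_\ell$ that lie on neither coordinate axis.

\begin{theorem}\label{thm:plane}
For a tuple $V$ in $\R^2$, the following are equivalent.
\begin{itemize}
\item[(a)] $V$ identifies rank $k$.
\item[(b)] $\sil_V$ is injective on measures of rank at most $k$ with smooth, compactly supported densities.
\item[(c)] No nonzero real univariate polynomial with at most $2k$ terms vanishes at every slope of $V$.
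\item[(d)] $V$ is $2k$-detecting.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:plane}
A tuple in $\R^2$ identifies rank $k$ if its slopes include any of the following:
\begin{itemize}
\item[(i)] $2k$ distinct numbers of the same sign;
\item[(ii)] $4k-1$ distinct numbers;
\item[(iii)] $2k$ algebraically independent numbers;
\item[(iv)] $b,ba,\ldots,ba^{2k-1}$, where $a,b\ne0$ and $|a|\ne1$.
\end{itemize}
\end{corollary}

Case (iv), restricted to factors in $\sMexp$, is Theorem~1 of \cite{vdm}. The count in (ii) cannot be lowered, because $\prod_{i=1}^{2k-1}(s^2-i^2)$ has $2k$ terms and $4k-2$ nonzero roots.

\subsection{Topological and Geometric Properties}

For its planar operators, \cite{vdm} proves a homeomorphism theorem and a restricted isometry property on finite-dimensional subspaces. Both extend to the tuples above, and the second turns out to be equivalent to the detecting property. The proof is given in Section~\ref{sec:proofs-topological}.

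\begin{theorem}\label{thm:stable}
A tuple $V$ in $\R^d$ is $2k$-detecting if and only if, for every finite-dimensional space $H$ of compactly supported measures, there exists $\kappa>0$ such that
\begin{equation}\label{eqn:rip}
\max_{\ell\in[N]}\|\pi_{v_\ell}\#(\mu-\mu')\|\ge\kappa\|\mu-\mu'\|
\qquad\text{for all $\mu,\mu'\in H$ of rank at most $k$.}
\end{equation}
In that case, for every compact $\Omega\subset\R^d$, the operator $\sil_V$ maps each norm-bounded set of measures on $\Omega$ of rank at most $k$ weak$^*$ homeomorphically onto its image.
\end{theorem}

Pushforwards do not increase the norm, so \eqref{eqn:rip} becomes a two-sided restricted isometry inequality after rescaling.

\section{Related Work}

Besides \cite{vdm}, this work draws on the literature on finite projections and on algebraic complexity theory.

\subsection{Identification from Finitely Many Projections}

Earlier finite-projection theorems in general dimension mostly concern parametric or semiparametric classes. Mixtures of $k$ Gaussians are identified by $(2k-1)(d^2+d-2)/2+1$ projections \cite{fraiman}. The case of $k$ equally weighted atoms goes back to R\'enyi \cite{renyi}, and Matou\v{s}ek, P\v{r}\'{\i}v\v{e}tiv\'y and \v{S}kovro\v{n} \cite{mps} studied it in the plane for algebraically independent directions. Lester and S{\o}rensen \cite{lester}, building on lemmas of Hair and Sahai, recently showed that $O(d\log k\log\log k)$ generic directions suffice for such measures in $\R^d$. Measures with $k$ atoms have rank at most $k$. Section~\ref{sec:sharpness} shows that the full rank-$k$ class requires far more directions than this subclass.

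\subsection{Identity Testing and Tensor Rank}

Forbes and Shpilka \cite{fs} proved that a bivariate polynomial $f$ of rank at most $r$ is zero if $f(x,g^\ell x)=0$ for $0\le\ell<r$, where $g$ has sufficiently large multiplicative order. This is the polynomial counterpart of the main theorem of \cite{vdm}. They, and earlier Roth \cite{roth}, relate low-rank recovery to sparse recovery along the antidiagonals of a matrix. The sufficiency part of Theorem~\ref{thm:plane} is that idea applied to the matrix of moments.

For $d\ge3$, the tensor hitting sets of \cite{fs} grow with the degree, as do those obtained by counting parameters in the manner of Heintz and Schnorr \cite{hs}. Theorem~\ref{thm:count} removes this dependence for forms. The coefficient tensors of forms are tight in the sense of Strassen; see \cite{conner}. The space $T$ in the proof is Terracini's description of the tangent space to a secant variety.

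The splitting of a low-degree polynomial in the proof of Theorem~\ref{thm:superlinear} is taken from the protocol of Babai, G\'al, Kimmel and Lokam for the generalized addressing function \cite{bgkl}. It also underlies the lemma of Croot, Lev and Pach \cite{clp}. Pudl\'ak, R\"odl and Sgall \cite{prs} connected such protocols with tensor ranks, and the encoding of set partitions by a tight tensor appears in \cite{pratt}. Two classical devices are used as well: the construction of invisible densities by differentiating a bump function, and Poincar\'e's continuation of solutions of dilation equations.

\section{Sharpness of the Main Theorems}\label{sec:sharpness}

This section treats the dependence on $d$ first and the dependence on $k$ second. The proofs appear in Section~\ref{sec:proofs-sharpness}.

\begin{theorem}\label{thm:generic-lower}
Let $V$ be a generic tuple of $N\le(2k-1)(d-1)$ vectors in $\R^d$. There exist distinct mixture-of-products models $\mu,\mu'$ with $k$ components each, all of whose factors lie in $\sMexp$ and have densities, such that $\sil_V\mu=\sil_V\mu'$.
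\end{theorem}

The counts in Theorems~\ref{thm:main} and \ref{thm:generic-lower} differ by at most $28k^2+2k-1$. Their ratio therefore tends to one whenever $k=o(d)$. If stability is required, the same lower bound holds for every choice of directions.

\begin{proposition}\label{prop:stable-lower}
No tuple of $N\le(2k-1)(d-1)$ vectors in $\R^d$ is $2k$-detecting. Consequently, the smallest $N$ for which some tuple has the property \eqref{eqn:rip} for every $H$ is $(2k-1)d+O(k^2)$, with an absolute implied constant.
\end{proposition}

The representation \eqref{eqn:model} involves $kd$ unknown measures, and in the plane the optimal number of projections equals this number. The next theorem shows that the agreement breaks down by a polynomial factor already in $\R^3$.

\begin{theorem}\label{thm:superlinear}
There is an absolute constant $c>0$ with the following property. Let $d\ge3$ and let $V$ be any tuple of $N<ck^{10/9}$ vectors in $\R^d$. There exist distinct mixture-of-products models $\mu,\mu'$ with at most $k$ components each, all of whose factors have smooth, compactly supported densities, such that $\sil_V\mu=\sil_V\mu'$.
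\end{theorem}

\section{Directions for Future Research}

Three questions remain open. First, for fixed $d\ge3$ the optimal number of directions lies between constant multiples of $k^{10/9}$ and $k^{3/2}$, and the true exponent is not determined here. Second, the lower bound $(2k-1)(d-1)$ is proved for injectivity with generic tuples and for stability with all tuples. For $d\ge3$, it is not excluded that a special tuple is injective, though unstable, with fewer directions. Third, Theorem~\ref{thm:main} relies on algebraic independence. Rational tuples of comparable size would be preferable in computation.

\section{Proof of Injectivity on Low-Rank Measures}\label{sec:proofs-injectivity}

The problem is first reduced to a statement about forms. The parameter count is then proved, and the main theorems are deduced from it.

\subsection{Moment Preliminaries}

\begin{lemma}\label{lem:moments}
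Let $V$ be $r$-detecting, and let $\eta$ have absolute moments of all orders and satisfy $\sil_V\eta=0$. Suppose that $\eta$ has rank at most $r$, or that it is a weak$^*$ limit of measures of rank at most $r$ on a fixed compact set. Then all moments of $\eta$ vanish.
\end{lemma}

\begin{proof}
Suppose not, and let $n$ be the least order of a nonzero moment. The form
\[
P(z)=\frac1{n!}\int\langle z,x\rangle^n\,d\eta(x)=\sum_{|\alpha|=n}\frac{z^\alpha}{\alpha!}\int x^\alpha\,d\eta
\]
is nonzero and vanishes on $V$. It suffices to show that $P$ has border rank at most $r$. Put $e_n(t)=\sum_{a=0}^nt^a/a!$ and
\[
F_R(z)=R^n\int_{[-R,R]^d}\prod_{j=1}^de_n(z_jx_j/R)\,d\eta(x)\in\sP_n.
\]
The integral factorizes for a product measure, so $F_R$ has rank at most $r$ in the first case. In the second case, $F_R$ depends weak$^*$ continuously on $\eta$ once the cube contains the compact set, so it has border rank at most $r$.

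The coefficient of $z^\alpha/\alpha!$ in $F_R$ is $R^{n-|\alpha|}\int_{[-R,R]^d}x^\alpha\,d\eta$. Let $R\to\infty$.
\begin{itemize}
\item If $|\alpha|=n$, the coefficient tends to $\int x^\alpha d\eta$.
\item If $|\alpha|<n$, then $\int x^\alpha d\eta=0$. The coefficient is therefore bounded in absolute value by $\int_{\|x\|_\infty>R}\|x\|_\infty^n\,d|\eta|$, which tends to zero.
\item If $|\alpha|>n$, then $R^{n-|\alpha|}|x^\alpha|\le\|x\|_\infty^n$ on the cube, and the coefficient tends to zero by dominated convergence.
\end{itemize}
Thus $F_R\to P$, as required.
\end{proof}

\begin{proposition}\label{prop:detect}
Every $2k$-detecting tuple identifies rank $k$.
\end{proposition}

\begin{proof}
Let $\mu,\mu'$ have rank at most $k$ and equal silhouettes, and put $\eta=\mu-\mu'$.

Under (T1), Lemma~\ref{lem:moments} shows that the Jordan components $\eta^+$ and $\eta^-$ have the same moments. For every unit vector $u$, the measures $\pi_u\#\eta^\pm$ then have the same moments, and their even moments are bounded by $M_{2n}$. They coincide by Carleman's theorem \cite[Ch.~4]{schmudgen}. The Cram\'er--Wold theorem gives $\eta^+=\eta^-$.

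Under (T2), note that every linear form has border rank at most two, since
\[
\sum_jc_jz_j=\lim_{\epsilon\to0}\epsilon^{-1}\Bigl(\prod_j(1+\epsilon c_jz_j)-1\Bigr).
\]
Hence $V$ spans $\R^d$, and $\|x\|_2^n\le C_n\sum_\ell|\langle v_\ell,x\rangle|^n$. Because $\mu'$ is nonnegative and has the silhouette of $\mu$, it has moments of all orders. These agree with the moments of $\mu$ by Lemma~\ref{lem:moments}, so $\mu'=\mu$.
\end{proof}

The next lemma goes in the opposite direction. Fix a smooth, compactly supported probability density $\phi$ on $\R$. For a real polynomial $P$, let $\eta_P$ be the measure with density $P(-\partial_1,\ldots,-\partial_d)\prod_j\phi(x_j)$.

\begin{lemma}\label{lem:realize}
The map $P\mapsto\eta_P$ is linear and injective, and it does not increase rank. If $P$ is a form vanishing on $V$, then $\sil_V\eta_P=0$.
\end{lemma}

\begin{proof}
Products of univariate polynomials are sent to product measures. Integration by parts gives $\cL(\eta_P)(z)=P(z)\prod_j\cL(\phi)(z_j)$, which proves injectivity. If $P$ is a form with $P(v)=0$, then $\cL(\pi_v\#\eta_P)(t)=\cL(\eta_P)(tv)=0$ for all $t$.
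\end{proof}

\subsection{Algebraic and Combinatorial Preliminaries}

Let $K=\C((\epsilon))$ be the field of formal Laurent series. Three standard facts will be used.
\begin{itemize}
\item[(F1)] If $\Phi:\C^a\to\C^b$ is a polynomial map and $y$ lies in the closure of its image, then there is $x\in K^a$ such that $\Phi(x)$ lies in $\C[[\epsilon]]^b$ and has constant term $y$. This is the curve selection behind the equivalence of the two usual definitions of border rank \cite[Ch.~20]{bcs}.
\item[(F2)] If $c_1,\ldots,c_\tau\in\C$ are algebraically independent over $\Q$, there are derivations $D_1,\ldots,D_\tau$ of the field $\C$ with $D_ac_b=\delta_{ab}$ \cite[Ch.~VIII, \S5]{lang}.
\item[(F3)] Let $A$ be a finite subset of a product of $q\ge2$ sets, and let $a_j$ be the size of its image when the $j$-th factor is omitted. Then $|A|^{q-1}\le\prod_ja_j$ \cite{lw}.
\end{itemize}

Fix $n$. For $S\subseteq[d]$, let $\sK_S$ be the space of polynomials over $K$ in the variables $(z_j)_{j\in S}$ of degree at most $n$ in each, and write $\alpha_S$ for the restriction of an exponent $\alpha$ to $S$. The \emph{reduction} of a polynomial with coefficients in $\C[[\epsilon]]$ is its value at $\epsilon=0$. Any nonzero $G\in\sK_S$ can be multiplied by a unique power of $\epsilon$ so that its reduction is defined and nonzero. Let $\lead(G)$ be the lexicographically smallest exponent in that reduction. For a $K$-subspace $U$, put $\lead(U)\triangleq\{\lead(G):0\ne G\in U\}$.

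\begin{lemma}\label{lem:lead}
Let $S,S'\subseteq[d]$ be disjoint, and let $U\subseteq\sK_S$ and $U'\subseteq\sK_{S'}$ be subspaces.
\begin{itemize}
\item[(i)] $|\lead(U)|=\dim_KU$.
\item[(ii)] $\lead(U\otimes U')=\lead(U)\times\lead(U')$.
\item[(iii)] $\lead(U\otimes\sK_{S'}+\sK_S\otimes U')=\{\alpha:\alpha_S\in\lead(U)\text{ or }\alpha_{S'}\in\lead(U')\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The polynomials in $\sK_S$ with coefficients in $\C[[\epsilon]]$ form a free module over that ring. Its intersection with $U$ has torsion-free quotient, and so is a direct summand of rank $\dim_KU$. The reductions of the elements of this summand thus form a complex vector space of dimension $\dim_KU$, and Gaussian elimination gives (i).

In (ii), the right side is contained in the left because $\lead(GG')=\lead(G)+\lead(G')$. The two sides have the same size by (i).

In (iii), the right side is contained in the left by (ii). The two summands intersect in $U\otimes U'$, so the sizes again agree.
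\end{proof}

\subsection{A Degree-Independent Parameter Count}

Let $\tau(P)$ denote the transcendence degree over $\Q$ of the field generated by the coefficients of $P$.

\begin{theorem}\label{thm:count}
Let $r\ge2$, and let $P$ be a nonzero real form in $d$ variables, of any degree, with border rank at most $r$. Then
\[
\tau(P)\le\min\bigl\{(r-1)d+7r^2,\ 5(rd)^{3/2}\bigr\}.
\]
\end{theorem}

\begin{proof}
Let $n=\deg P$. By (F1), there is a polynomial
\[
F=\sum_{i=1}^\rho\prod_{j=1}^df_{i,j},\qquad f_{i,j}\in\sK_{\{j\}},\quad\rho\le r,
\]
whose reduction is defined and equals $P$. Take a shortest such representation of $F$, so that its $\rho$ summands are linearly independent over $K$. For $S\subseteq[d]$ and $j\in[d]$, define
\begin{gather*}
W_S=\operatorname{span}_K\Bigl\{\prod_{j\in S}f_{i,j}:i\in[\rho]\Bigr\},\qquad B_S=\lead(W_S),\qquad B=B_{[d]},\\
T_j=W_{[d]\setminus\{j\}}\otimes\sK_{\{j\}},\qquad L_j=\lead(T_j),\qquad T=T_1+\cdots+T_d.
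\end{gather*}
Lemma~\ref{lem:lead} has the following consequences.
\begin{itemize}
\item[(P1)] $|B|=\rho$, and $|B_S|\le\rho$ for every $S$.
\item[(P2)] If $S'\subseteq S$, then $B_S$ projects into $B_{S'}$, because $W_S\subseteq W_{S'}\otimes\sK_{S\setminus S'}$.
\item[(P3)] $L_j=\{\alpha:\alpha_{[d]\setminus\{j\}}\in B_{[d]\setminus\{j\}}\}$. This is a union of at most $\rho$ lines of the grid $\{0,\ldots,n\}^d$ parallel to the $j$-th axis, and it contains $B$.
\item[(P4)] If $\alpha\in\lead(T)$ and $S\subseteq[d]$, then $\alpha_S\in B_S$ or $\alpha_{S^c}\in B_{S^c}$, because $T\subseteq W_S\otimes\sK_{S^c}+\sK_S\otimes W_{S^c}$.
\end{itemize}
Let $E=\{\alpha\in\lead(T):|\alpha|=n\}$. The proof shows that $\tau(P)\le|E|$ and then bounds $|E|$ in two ways.

\smallskip
\noindent\textbf{Step 1: $\tau(P)\le|E|$.}
Choose $\tau=\tau(P)$ algebraically independent coefficients of $P$, and derivations $D_1,\ldots,D_\tau$ as in (F2). Let each $D_a$ act on $K[z]$ through the complex coefficients, treating $\epsilon$ and $z$ as constants. The result is again a derivation. By the product rule $D_aF\in T$, and the reduction of $D_aF$ is $D_aP$.

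The forms $D_1P,\ldots,D_\tau P$ have degree $n$, and inspection of the chosen coefficients shows that they are linearly independent. The nonzero elements of their complex span therefore have $\tau$ different smallest exponents. Each of these exponents lies in $E$.

\smallskip
\noindent\textbf{Step 2: reduction to crossings of lines.}
Let $m(\alpha)$ be the number of $j$ with $\alpha\in L_j$, and put
\[
\Sigma=\sum_{\alpha\notin B}\max\{m(\alpha)-1,0\}.
\]
Every $T_j$ contains $W_{[d]}$, so
\[
|\lead(T)|=\dim T\le\rho+\sum_j(|L_j|-\rho)=\rho+\sum_{\alpha\notin B}m(\alpha)=\Bigl|\bigcup_jL_j\Bigr|+\Sigma.
\]
Since $\bigcup_jL_j\subseteq\lead(T)$, at most $\Sigma$ points of $\lead(T)$ lie outside this union. An axis-parallel line has at most one point with $|\alpha|=n$, so each $L_j$ has at most $r$ such points. One of them, $\lead(F)\in B$, is common to all $L_j$. Hence
\begin{equation}\label{eqn:E-sigma}
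|E|\le1+(r-1)d+\Sigma.
\end{equation}

\smallskip
\noindent\textbf{Step 3: counting the crossings.}
For $q\in\{2,3\}$, let $A_q=B\cup\{\alpha:m(\alpha)\ge q\}$. Color the coordinates independently and uniformly with $q$ colors. Call $\alpha\in A_q$ \emph{good} if $\alpha\in B$ or if every color occurs in $\{j:\alpha\in L_j\}$. Each point of $A_q$ is good with probability at least $q!/q^q$. By (P2) and (P3), omitting a color class $S$ maps all good points into $B_{S^c}$. By (P1) and (F3), there are at most $r^{q/(q-1)}$ good points. Taking expectations yields
\[
|A_2|\le2r^2,\qquad a\triangleq|A_3|\le\tfrac92r^{3/2}.
\]

Let $a_j$ be the size of the image of $A_3$ when coordinate $j$ is omitted. By (P3), $a_j\le a-|A_3\cap L_j|+\rho$. Summing over $j$ and applying (F3) with $d$ factors gives
\[
\sum_{\alpha\in A_3\setminus B}m(\alpha)=\sum_j\bigl(|A_3\cap L_j|-\rho\bigr)\le\sum_j(a-a_j)\le a\sum_j\ln\frac a{a_j}\le a\ln a.
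\]
It follows that
\[
\Sigma=|A_2\setminus B|+\sum_{\alpha\in A_3\setminus B}(m(\alpha)-2)\le2r^2+\rho+a(\ln a-2).
\]
The inequality $\ln x\le x/e$, with $x=(a/e^2)^{1/3}$, gives
\[
a(\ln a-2)\le3e^{-5/3}a^{4/3}\le3e^{-5/3}(9/2)^{4/3}r^2\le\tfrac{17}4r^2.
\]
Thus $1+\Sigma\le\frac{25}4r^2+r+1\le7r^2$ for $r\ge2$. With \eqref{eqn:E-sigma}, this proves the first bound.

\smallskip
\noindent\textbf{Step 4: compressing the coordinates.}
The second bound rests on the following claim. For any $q\ge1$ and any maps $h_j:\{0,\ldots,n\}\to[q]$, the map $h(\alpha)=(h_j(\alpha_j))_{j\in[d]}$ satisfies
\begin{equation}\label{eqn:hash}
|h(E)|\le rdq.
\end{equation}
Choose $E'\subseteq E$ that $h$ maps bijectively onto $h(E)$. For $\alpha\in E'$, choose $G_\alpha\in T$ whose reduction $\overline G_\alpha$ is $z^\alpha$ plus lexicographically larger terms. Set $w_j=(n+1)^{d-j}$, so that the lexicographic order on the grid is the order of $\langle w,\alpha\rangle$.

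For $t\in\C\setminus\{0\}$, let $\Lambda_t:\sK_{[d]}\to(K^q)^{\otimes d}$ be the tensor product of the $K$-linear maps $z_j^b\mapsto t^{w_jb}\,\mathbf e_{h_j(b)}$, where $\mathbf e_1,\ldots,\mathbf e_q$ is the standard basis. As $t\to0$,
\[
t^{-\langle w,\alpha\rangle}\Lambda_t\overline G_\alpha\longrightarrow\mathbf e_{h_1(\alpha_1)}\otimes\cdots\otimes\mathbf e_{h_d(\alpha_d)}.
\]
These limits are distinct basis tensors. For small $t$, the tensors $\Lambda_t\overline G_\alpha$ are therefore linearly independent over $\C$. They are the reductions of the tensors $\Lambda_tG_\alpha$, which are thus linearly independent over $K$. On the other hand, $\dim\Lambda_tT_j\le rq$ for each $j$, so $\dim\Lambda_tT\le rdq$. This proves \eqref{eqn:hash}.

\smallskip
\noindent\textbf{Step 5: a random compression.}
Fix $\alpha\in E$. No $\beta\in E$ differs from $\alpha$ in exactly one coordinate, since $|\beta|=|\alpha|$. To count those that differ in exactly two, fix $S\subseteq[d]$ and suppose that one of the two coordinates lies in $S$ and the other in $S^c$. If $\beta_S\in B_S$, there are at most $r$ choices for $\beta_S$ and $|S^c|$ choices for the second coordinate, whose value is then forced by $|\beta|=n$. By (P4) and symmetry, there are at most $r|S^c|+r|S|=rd$ such $\beta$ in total. A uniformly random $S$ separates two given coordinates with probability $1/2$. Hence at most $2rd$ points of $E$ differ from $\alpha$ in exactly two coordinates.

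Put $s=rd\ge4$, and choose all values $h_j(b)$ independently and uniformly in $[q]$. Two points that differ in $i$ coordinates have the same image with probability $q^{-i}$. The number $c_\alpha$ of $\beta\in E$ with $h(\beta)=h(\alpha)$ therefore has mean at most $1+2s/q^2+|E|/q^3$. Since $|h(E)|=\sum_{\alpha\in E}1/c_\alpha$, Jensen's inequality and \eqref{eqn:hash} give
\[
|E|\le sq\Bigl(1+\frac{2s}{q^2}+\frac{|E|}{q^3}\Bigr).
\]
For $q=\lceil2\sqrt s\,\rceil$, this implies $\frac34|E|\le3s^{3/2}+s\le\frac72s^{3/2}$. Hence $|E|\le5s^{3/2}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and \ref{thm:plane} and Corollary~\ref{cor:plane}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a nonzero real form $P$ of border rank at most $2k$ vanishes on $V$. Scale $P$ so that one coefficient equals $1$, and let $\mathbb F$ be the field generated by its coefficients. The relation $P(v_\ell)=0$ shows that the coordinates of $v_\ell$ have transcendence degree at most $d-1$ over $\mathbb F$. Since $V$ is generic,
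\[
Nd\le\tau(P)+N(d-1),
\]
and so $\tau(P)\ge N$. If $\lambda\in\R$ is transcendental over $\mathbb F$, the coefficients of $\lambda P$ generate $\mathbb F(\lambda)$, and $\tau(\lambda P)\ge N+1$. This contradicts Theorem~\ref{thm:count} with $r=2k$, because $5\cdot2^{3/2}<15$. Thus $V$ is $2k$-detecting, and Proposition~\ref{prop:detect} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Proposition~\ref{prop:detect} shows that (d) implies (a), and (a) clearly implies (b).

Suppose that (c) fails for a polynomial $p$ of degree $n$. The nonzero form $P=z_1z_2^{n+1}p(z_1/z_2)$ vanishes on $V$, including any vectors on the axes, and has at most $2k$ terms. Write $P=P_1-P_2$, where each $P_i$ has at most $k$ terms. By Lemma~\ref{lem:realize}, the measures $\eta_{P_1}$ and $\eta_{P_2}$ violate (b). Thus (b) implies (c).

Finally, let $P$ be a nonzero binary form of border rank at most $2k$. Its coefficient matrix has rank at most $2k$, since matrix rank is lower semicontinuous. That matrix is supported on one antidiagonal, so its rank is the number of terms of $P$. If $P$ vanishes on $V$, then $P(s,1)$ violates (c). Thus (c) implies (d).
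\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
It suffices to check condition (c). Let $p(s)=\sum_{i=1}^{2k}c_is^{n_i}$ be nonzero, with distinct exponents $n_i$. By Descartes' rule of signs, $p$ has at most $2k-1$ positive roots and at most $2k-1$ negative roots. This settles (i) and (ii).

In the remaining cases, the matrix $(s_\ell^{n_i})$ formed from the $2k$ given slopes is invertible. In (iii), its determinant is a nonzero integer polynomial evaluated at algebraically independent numbers. In (iv), it is a column rescaling of the Vandermonde matrix with distinct nodes $a^{n_i}$.
\end{proof}

\section{Proof of the Topological and Geometric Results}\label{sec:proofs-topological}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $V$ be $2k$-detecting. Lemma~\ref{lem:moments} and the Weierstrass approximation theorem give the following statement.
\begin{itemize}
\item[($*$)] If $\eta$ is a weak$^*$ limit of measures of rank at most $2k$ on a compact set and $\sil_V\eta=0$, then $\eta=0$.
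\end{itemize}
The compactness arguments of \cite{vdm} now apply. If \eqref{eqn:rip} failed for every $\kappa>0$, there would be measures $\eta_m\in H$ of norm one and rank at most $2k$ with $\sil_V\eta_m\to0$. The elements of $H$ are supported in a common compact set, and a subsequence converges in norm. Its limit contradicts ($*$).

Next, consider a norm-bounded set of measures on $\Omega$ of rank at most $k$. Its weak$^*$ closure is compact by the Banach--Alaoglu theorem, and $\sil_V$ is injective on this closure by ($*$). The operator is weak$^*$ continuous because $\int f\,d(\pi_v\#\mu)=\int f\circ\pi_v\,d\mu$. A continuous injection from a compact space into a Hausdorff space is a homeomorphism onto its image.

Conversely, suppose that \eqref{eqn:rip} holds for every $H$. Let $P\in\sP_n$ be a form of border rank at most $2k$ that vanishes on $V$. Write $P=\lim_m(G_m-G_m')$, where $G_m,G_m'\in\sP_n$ have rank at most $k$. Apply \eqref{eqn:rip} to $\eta_{G_m}$ and $\eta_{G_m'}$ in $H=\{\eta_G:G\in\sP_n\}$, and pass to the limit. Since $\sil_V\eta_P=0$, this gives $\eta_P=0$, and hence $P=0$.
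\end{proof}

\section{Proofs of the Sharpness Results}\label{sec:proofs-sharpness}

Proposition~\ref{prop:stable-lower} is proved first, since the proof of Theorem~\ref{thm:generic-lower} turns a similar first-order construction into an exact one.

\begin{proof}[Proof of Proposition~\ref{prop:stable-lower}]
Let $r=2k$. The forms
\[
P=c\,z_1^{r-1}+\sum_{a=0}^{r-2}\sum_{j=2}^dc_{a,j}\,z_1^az_j^{r-1-a}
\]
make up a space of dimension $(r-1)(d-1)+1>N$, so one of them is nonzero and vanishes on $V$. It has border rank at most $r$, because
\[
P=\lim_{\epsilon\to0}\frac1\epsilon\Biggl[\sum_{a=0}^{r-2}z_1^a\prod_{j=2}^d\bigl(1+\epsilon c_{a,j}z_j^{r-1-a}\bigr)-\Bigl(\sum_{a=0}^{r-2}z_1^a-\epsilon c\,z_1^{r-1}\Bigr)\Biggr].
\]
The second assertion follows from Theorems~\ref{thm:main} and \ref{thm:stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic-lower}]
Let $r=2k$. By extending $V$ to a longer generic tuple, assume that $N=(r-1)(d-1)$. The proof constructs the Laplace transforms near the origin, continues them to $\C$, and then converts them into probability measures.

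\smallskip
\noindent\textbf{Step 1: normalizing the directions.}
Among all maps $\sigma:[N]\to\{2,\ldots,d\}$ whose fibers have size $r-1$, choose the one that maximizes $\prod_\ell|v_{\ell,\sigma(\ell)}|$. It is unique because $V$ is generic. For distinct $j,j'\ge2$, put
\[
c(j,j')=\min_{\ell:\,\sigma(\ell)=j}\ln|v_{\ell,j}/v_{\ell,j'}|.
\]
Given a directed cycle on $\{2,\ldots,d\}$, reassign one minimizing index along each of its edges. This produces a different admissible map, so the cycle has positive total weight. For small $\delta>0$, the weights $c-\delta$ therefore have no negative cycle. Let $\beta_j$ be the least $(c-\delta)$-weight of a walk ending at $j$, allowing the empty walk. Then $\beta_{j'}\le\beta_j+c(j,j')-\delta$, that is,
\[
e^{\beta_{j'}}|v_{\ell,j'}|\le e^{-\delta}e^{\beta_j}|v_{\ell,j}|\qquad\text{whenever }\sigma(\ell)=j\ne j'.
\]

The conclusion of the theorem is unaffected by rescaling coordinates or individual vectors. Multiply coordinate $j\ge2$ by $e^{\beta_j}$, and then rescale each $v_\ell$. With $\theta=e^{-\delta}<1$, this achieves
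\begin{equation}\label{eqn:dominant}
v_{\ell,\sigma(\ell)}=1,\qquad0<|v_{\ell,j}|\le\theta\quad\text{for }j\notin\{1,\sigma(\ell)\}.
\end{equation}
By genericity of the original tuple, the numbers $u_\ell\triangleq v_{\ell,1}$ are distinct within each fiber of $\sigma$.

\smallskip
\noindent\textbf{Step 2: a local solution.}
Let $p_1=1$ and $p_i(z)=\pm(1+z^{i-1})$ for $2\le i\le r-1$, with the plus sign exactly when $i\le k$. These polynomials form a basis of the polynomials of degree at most $r-2$. For an integer $n>r^2$ and a real number $\lambda\ne0$, both chosen below, set
\[
p_r(z)=-\sum_{i<r}p_i(z)-\lambda z^n.
\]
Then $p_i(0)=1$ for $i\le k$, and $p_i(0)=-1$ for $k<i\le r$.

Let $\sA$ be the Banach algebra of real power series with absolutely summable coefficients. Consider $g=(g_{a,j})\in\sA^N$, indexed by $0\le a\le r-2$ and $2\le j\le d$. Define $h_{i,j}\in z^{n-r+2}\sA$, for $i<r$, by the identity
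\[
\sum_{i<r}p_i(y)h_{i,j}(z)=\sum_{a=0}^{r-2}y^az^{n-a}g_{a,j}(z).
\]
Put $f_{i,j}=1+h_{i,j}$ for $i<r$ and $f_{r,j}=1$, and let
\[
F(z)=\sum_{i=1}^rp_i(z_1)\prod_{j=2}^df_{i,j}(z_j).
\]
Since $F(z_1,0,\ldots,0)=-\lambda z_1^n$, the function $F$ is not identically zero. Expanding the products gives
\[
t^{-n}F(tv_\ell)=-\lambda u_\ell^n+(Lg)_\ell(t)+Q(g)_\ell(t),\qquad(Lg)_\ell(t)=\sum_{a,j}u_\ell^a\,v_{\ell,j}^{n-a}\,g_{a,j}(v_{\ell,j}t),
\]
where $Q$ collects the terms with at least two factors $h_{i,j}$. Such products are divisible by $t^n$, because $2(n-r+2)\ge n$. The substitution $t\mapsto v_{\ell,j}t$ does not increase the norm of $\sA$ for $j\ge2$. Hence $L$ is a bounded operator on $\sA^N$, and $Q:\sA^N\to\sA^N$ is a continuous polynomial map with no constant or linear part. Neither depends on $\lambda$.

By \eqref{eqn:dominant}, the terms of $L$ with $j=\sigma(\ell)$ form a constant block-diagonal matrix, whose blocks $(u_\ell^a)$ are invertible Vandermonde matrices independent of $n$. The remaining terms have operator norm $O(\theta^n)$. Fix $n$ so large that $L$ is invertible. By the inverse function theorem, the image of $L+Q$ contains a neighborhood of zero. For small $\lambda\ne0$, there is therefore a $g$ such that
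\begin{equation}\label{eqn:vanish}
F(tv_\ell)=0\qquad\text{for all }\ell\in[N]\text{ and }|t|<1.
\end{equation}

\smallskip
\noindent\textbf{Step 3: continuation and growth.}
Fix $j\ge2$. The equations \eqref{eqn:vanish} with $\sigma(\ell)=j$ form the square linear system
\[
\sum_{i<r}\Bigl(p_i(u_\ell t)\prod_{j'\notin\{1,j\}}f_{i,j'}(v_{\ell,j'}t)\Bigr)f_{i,j}(t)=-p_r(u_\ell t).
\]
By the Vandermonde formula, its determinant is $c_jt^{(r-1)(r-2)/2}+O(t^{n-r+2})$ with $c_j\ne0$. Since $n>r^2$, the determinant is not identically zero. Cramer's rule expresses $f_{i,j}(t)$ as a fixed rational function of $t$ and of values $f_{i',j'}(v_{\ell,j'}t)$ with $|v_{\ell,j'}|\le\theta$. Thus, if all the functions $f_{i,j}$ extend meromorphically to $|t|<R$, they extend to $|t|<R/\theta$. By iteration they are meromorphic on $\C$.

The following properties of the Nevanlinna characteristic $T(R,f)$ are standard \cite[Ch.~1]{hayman}. It is nondecreasing in $R$, and it is $O(\ln R)$ for polynomials. Up to bounded terms, it is subadditive for sums and products and is unchanged by taking reciprocals. Also $T(R,f(v\,\cdot))=T(|v|R,f)$ when $f$ is holomorphic at zero. Applied to Cramer's rule, these facts show that $T(R)=\sum_{i,j}T(R,f_{i,j})$ satisfies
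\[
T(R)\le C\,T(\theta R)+C\ln R
\]
for large $R$. Hence $T(R)$ grows at most polynomially, and each $f_{i,j}$ has finite order.

The poles of $f_{1,j},\ldots,f_{r,j}$, counted with multiplicity, are nonzero, symmetric under conjugation, and have a finite exponent of convergence. Let $q_j$ be the canonical product with these zeros. Then $q_j(0)=1$, and each $q_jf_{i,j}$ is entire, of finite order, and real on $\R$. For the first coordinate, set $q_1=1$ and $f_{i,1}=p_i/p_i(0)$.

\smallskip
\noindent\textbf{Step 4: passage to probability measures.}
Choose a positive integer $s$ such that $4s$ exceeds the order of every $q_jf_{i,j}$, and put
\[
G_{i,j}(z)=e^{-z^{4s}}q_j(z)f_{i,j}(z).
\]
These entire functions are real on $\R$, equal $1$ at zero, and decay faster than any power on every vertical strip. Fourier inversion on the imaginary axis, followed by a shift of the contour, gives real functions $\psi_{i,j}$ with $\cL(\psi_{i,j})=G_{i,j}$ and $|\psi_{i,j}(x)|\le Ce^{-|x|}$. In particular, $\int\psi_{i,j}=1$.

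Let $\gamma(x)=\frac b2e^{-b|x|}$. For sufficiently small $b>0$ and all $i,j,x$,
\[
\Bigl|\frac{(\psi_{i,j}*\gamma)(x)}{\gamma(x)}-1\Bigr|\le\int\bigl(e^{b|y|}-1\bigr)|\psi_{i,j}(y)|\,dy<1.
\]
Thus $\psi_{i,j}*\gamma$ is the density of a probability measure $\nu_{i,j}\in\sMexp$. Define
\[
\mu=\frac1k\sum_{i=1}^k\prod_{j=1}^d\nu_{i,j},\qquad\mu'=\frac1k\sum_{i=k+1}^{2k}\prod_{j=1}^d\nu_{i,j}.
\]
The signs of the numbers $p_i(0)$ give, near the origin,
\[
\cL(\mu-\mu')(z)=\frac1kF(z)\prod_{j=1}^de^{-z_j^{4s}}q_j(z_j)\cL(\gamma)(z_j).
\]
The product equals $1$ at the origin and $F\not\equiv0$, so $\mu\ne\mu'$. By \eqref{eqn:vanish}, the Laplace transforms of $\pi_{v_\ell}\#\mu$ and $\pi_{v_\ell}\#\mu'$ agree near zero for every $\ell$. Hence $\sil_V\mu=\sil_V\mu'$.
\end{proof}

Theorem~\ref{thm:superlinear} follows from the existence of a large linear space of ternary forms, all of which have small rank.

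\begin{lemma}\label{lem:large-space}
For every integer $p\ge1$, there is a linear space of real forms in three variables, of dimension at least $195^p/(5p+1)^2$, in which every element has rank at most $2\cdot112^p$.
\end{lemma}

\begin{proof}
For $U\subseteq[5p]$, let $b(U)=\sum_{t\in U}2^{t-1}$. Consider all forms
\[
P=\sum_{I,L}c_{I,L}\,z_1^{b(I)}z_2^{b(L)}z_3^{b(J)},
\]
where $(I,L)$ ranges over ordered pairs of disjoint $2p$-element subsets of $[5p]$, and $J=[5p]\setminus(I\cup L)$. The monomials are distinct and have degree $2^{5p}-1$. Their number is $M=(5p)!/((2p)!^2\,p!)$. The multinomial expansion of $(2+2+1)^{5p}$ has at most $(5p+1)^2$ terms, the largest of which is $2^{4p}M$. Hence $M\ge(3125/16)^p/(5p+1)^2$, which gives the dimension bound.

For $U\subseteq[5p]$, let $q_U(z_3)$ be the sum of $z_3^{b(J')}$ over all $p$-element sets $J'$ with $U\subseteq J'\subseteq[5p]$. Thus $q_U=0$ when $|U|>p$. The only $p$-element set disjoint from $I\cup L$ is $J$, so inclusion--exclusion gives
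\[
z_3^{b(J)}=\sum_{A\subseteq I}\sum_{C\subseteq L}(-1)^{|A|+|C|}q_{A\cup C}.
\]
Every nonzero term has $|C|\le p/2$ or $|A|\le p/2$. Therefore
\[
z_3^{b(J)}=\sum_{\substack{C\subseteq L\\|C|\le p/2}}g_{I,C}+\sum_{\substack{A\subseteq I\\|A|\le p/2}}g'_{L,A},
\]
where
\[
g_{I,C}=\sum_{A\subseteq I}(-1)^{|A|+|C|}q_{A\cup C},\qquad g'_{L,A}=\sum_{\substack{C\subseteq L\\|C|>p/2}}(-1)^{|A|+|C|}q_{A\cup C}.
\]
The polynomial $g_{I,C}$ does not depend on $L$, and $g'_{L,A}$ does not depend on $I$. Substituting into $P$ yields
\[
P=\sum_{I,C}z_1^{b(I)}\Bigl(\sum_{\substack{L\supseteq C\\L\cap I=\emptyset}}c_{I,L}z_2^{b(L)}\Bigr)g_{I,C}(z_3)
+\sum_{L,A}\Bigl(\sum_{\substack{I\supseteq A\\I\cap L=\emptyset}}c_{I,L}z_1^{b(I)}\Bigr)z_2^{b(L)}g'_{L,A}(z_3).
\]
Each outer sum runs over a $2p$-element set and a disjoint set of size at most $p/2$, and each summand is a product of univariate polynomials. The rank of $P$ is thus at most
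\[
2\binom{5p}{2p}\sum_{i\le p/2}\binom{3p}i\le2\cdot\frac{5^{5p}}{2^{2p}3^{3p}}\cdot5^{p/2}\Bigl(\frac65\Bigr)^{3p}=2\bigl(50\sqrt5\bigr)^p\le2\cdot112^p.
\]
The first inequality uses the binomial expansions of $(2+3)^{5p}$ and $(1+1/5)^{3p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:superlinear}]
For sufficiently small $c$ the statement is vacuous when $k<8\cdot112$, so assume otherwise. Let $p\ge1$ be maximal with $8\cdot112^p\le k$. Since $112^{10/9}<190$, the space in Lemma~\ref{lem:large-space} has dimension at least $ck^{10/9}>N$ for a suitable absolute constant $c$. It therefore contains a nonzero form $P(z_1,z_2,z_3)$ that vanishes on $V$ when regarded as a form on $\R^d$.

By Lemma~\ref{lem:realize}, $\eta_P\ne0$ and $\sil_V\eta_P=0$. The density of $\eta_P$ is a sum of at most $k/4$ products of smooth, compactly supported functions, in which every factor after the third equals $\phi$. Write each of the first three factors as a difference of two nonnegative, smooth, compactly supported functions. Each product then splits into four nonnegative products with a plus sign and four with a minus sign.

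Hence $\eta_P=\nu-\nu'$, where $\nu$ and $\nu'$ are each sums of at most $k$ nonnegative product measures with smooth, compactly supported factors. They are distinct and have equal silhouettes, so they have the same positive mass. Dividing by this mass gives $\mu$ and $\mu'$.
\end{proof}

\end{document}
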